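# Primitive matrix spaces over small fields and the largest affine subspaces of $\mathrm{GL}_n(\mathbb F_2)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a primitive matrix space of upper rank $r$ has at most $\binom{r+1}2$ rows and columns over every field, and that Atkinson's description of the equality case holds over every field except $\mathbb F_2$. Both statements were known when the field has more than $r$ elements. We then classify, for all $n$, the affine spaces of invertible $n\times n$ matrices over $\mathbb F_2$ of the greatest possible dimension. This was the only field for which the problem was open. The number of equivalence classes is the integer nearest to $2^{n+2}/7$.

## 1. Introduction

All vector spaces are finite-dimensional. Sets of matrices $\mathcal X$ and $P\mathcal XQ$, with $P,Q$ invertible, are *equivalent*. They are *similar* if $Q=P^{-1}$.

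### Primitive spaces

Let $\mathcal X\subset \mathrm M_{m,n}(F)$ be a linear subspace whose largest rank, the *upper rank*, is $r$. It is *semi-primitive* if:

- its matrices have no common nonzero kernel vector;
- their images span $F^m$;
- its restriction to every hyperplane of $F^n$ still has upper rank $r$.

It is *primitive* if its transpose is also semi-primitive. Primitive spaces are the building blocks of spaces of bounded rank [2].

For $|F|>r$, Atkinson and Lloyd [2] proved that $m\le\binom{r+1}2$, and Atkinson [1] determined the equality case; see [8, Theorem 1] for this formulation. Their method rests on the inclusion $\mathcal X(\ker M)\subset\operatorname{im}M$ for $M\in\mathcal X$ of rank $r$, which fails over small fields. The case $r=2$, $F=\mathbb F_2$ was settled by de Seguins Pazzis [9].

**Theorem A.** *Let $F$ be any field and let $\mathcal X\subset\mathrm M_{m,n}(F)$ be semi-primitive of upper rank $r$.*

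1. *We have $m\le\binom{r+1}2$. If $\mathcal X$ is primitive, then also $n\le\binom{r+1}2$.*
2. *If $m=\binom{r+1}2$, $r\ge2$ and $|F|\ge3$, then $n=r+1$ and $\mathcal X$ is equivalent to the space of maps $v\wedge\cdot:F^n\to\Lambda^2F^n$, $v\in F^n$.*
3. *Over $\mathbb F_2$, the conclusion of (2) fails for every $r\ge2$.*

Atkinson also described the spaces with $m>1+\binom r2$ over large fields. We do not extend that finer result here.

### Affine spaces of invertible matrices

A linear subspace $S\subset \mathrm M_n(F)$ has *trivial spectrum* if $I+S\subset\mathrm{GL}_n(F)$. Every affine space of invertible matrices is equivalent to such an $I+S$. Generalizing Gerstenhaber's bound for nilpotent spaces, Quinlan [5] and de Seguins Pazzis [6] proved
$$\dim S\le\tbinom n2. \tag{1}$$
Call $S$ *optimal* if equality holds, and *irreducible* if it has no nonzero proper invariant subspace.

The *join* $S_1\vee\dots\vee S_p$ consists of all block upper triangular matrices whose $i$-th diagonal block lies in $S_i$. Joins of optimal spaces are optimal. By (1) and a dimension count, every optimal space is similar to a join of irreducible optimal spaces.

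For $|F|\ge3$, the optimal spaces were classified in [7], which left $\mathbb F_2$ as "a very exciting challenge". Over $\mathbb F_2$ the answer was known only for $n\le3$. By [9, §5.2], the irreducible optimal spaces of these sizes form exactly five similarity classes:
$$\{0\}\subset \mathrm M_1,\qquad C=\mathbb F_2\begin{pmatrix}0&1\\1&1\end{pmatrix},$$
$$T_1=\left\{\begin{pmatrix}a&b&a\\a&a&c\\b+c&a&a\end{pmatrix}\right\},\quad T_2=\left\{\begin{pmatrix}a&b&a\\a&a&c\\0&a&a\end{pmatrix}\right\},\quad T_3=\left\{\begin{pmatrix}a&b&a\\a&0&c\\0&a&a\end{pmatrix}\right\}.$$
By [9, §5.3], $I+T_2$ is equivalent to $I+T_3$ but not to $I+T_1$. On the evidence of these examples, a general classification over $\mathbb F_2$ was recently described as hopeless [10]. We show that there are no further examples.

**Theorem B.** *Over $\mathbb F_2$ there is no irreducible optimal trivial spectrum space of size $n\ge4$. Consequently:*

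1. *Every optimal space is similar to exactly one join of spaces from the list $\{0\},C,T_1,T_2,T_3$.*
2. *Every $\binom n2$-dimensional affine space contained in $\mathrm{GL}_n(\mathbb F_2)$ is equivalent to $I+S$ for exactly one join $S$ of spaces from the list $\{0\},C,T_1,T_2$. The number of equivalence classes is the integer nearest to $2^{n+2}/7$.*

In Section 6 we also prove the dimension bound of [10] for simple algebras over all finite fields, a case left open there.

Our main tool is a flag chosen greedily, as in the proof of the Griesmer bound for linear codes. We combine it with the minimum distance of Reed–Muller codes and with matroid intersection. Counting was used earlier for locally linearly dependent operators by Meshulam and Šemrl [4]. The link between primitive spaces and trivial spectrum spaces comes from [8].

## 2. Preliminaries

Theorem A is known for infinite fields, so let $F=\mathbb F_q$. Fix a bilinear map $\beta:X\times Y\to Z$ and an integer $s\ge1$. For $x\in X$ and subspaces $X'\subset X$, $Y'\subset Y$, put
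$$K_x=\ker\beta(x,\cdot),\qquad h(X',Y')=\dim\beta(X',Y'),$$
where $\beta(X',Y')$ denotes the span of the values.

Call $Y'$ *dependent on $X'$* if $\dim(K_x\cap Y')\ge s$ for every $x\in X'$. Call it *minimal on $X'$* if it is dependent on $X'$ and no proper subspace of it is.

**In Sections 2–4 we assume that $Y$ is minimal on $X$**, and we write
$$d=\dim X,\qquad r=\dim Y-s,\qquad B(r,d)=\sum_{i=1}^r\min(i,d).$$
A semi-primitive space gives this situation with $X=\mathcal X$, $Y=F^n$, $\beta(M,y)=My$, $s=n-r$ and $h(X,Y)=m$.

**Lemma 1** (Reed–Muller bound). *Let $e\ge1$. A polynomial of degree at most $e$ that does not vanish everywhere on $F^N$ is nonzero on a proportion at least $(q-1)q^{-e}$ of $F^N$.*

*Proof.* Reduce all exponents to at most $q-1$, and let $\prod t_i^{e_i}$ be the lexicographically leading monomial. By induction on $N$, the proportion is at least $\prod(1-e_i/q)$. Now use $1-k/q\ge(q-1)q^{-k}$ for $1\le k<q$. ∎

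For a proper subspace $Y_1\subset Y$ of dimension $s+j$, with $j\geq0$, put
$$U(Y_1)=\{x\in X:\dim(K_x\cap Y_1)<s\}.$$
For $x\in U(Y_1)$ we have $K_x\not\subset Y_1$. The set $U(Y_1)$ is nonempty by minimality, and it is the set where some minor of order $j+1$ of $\beta(x,\cdot)|_{Y_1}$ is nonzero. Thus
$$|U(Y_1)|\ge(q-1)q^{d-j-1}. \tag{2}$$

For $0\ne\ell\in X^*$ and $Y'\subset Y$, put
$$c(\ell,Y')=h(X,Y')-h(\ker\ell,Y').$$
By duality, this is the dimension of the space $\Phi(\ell,Y')$ of those $\varphi\in Y'^*$ for which some $\zeta\in Z^*$ satisfies $\zeta(\beta(x,y))=\ell(x)\varphi(y)$ on $X\times Y'$. Each such $\varphi$ vanishes on $K_x\cap Y'$ whenever $\ell(x)\ne0$.

**Lemma 2.** *If $d\ge1$, some $\ell\ne0$ satisfies $c(\ell,Y)\le\max(0,r+1-d)=B(r,d)-B(r,d-1)$.*

*Proof.* Choose $x_0\ne0$ and an $s$-dimensional subspace $Y_0\subset K_{x_0}$. Take a largest family of pairs $(x_i,y_i)$, $1\le i\le t$, such that $y_i\in K_{x_i}$, the $x_i$ are independent modulo $x_0$, and the $y_i$ are independent modulo $Y_0$.

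By Edmonds' matroid intersection theorem [3], there are subspaces $X_1\ni x_0$ and $Y_1\supset Y_0$ with
$$t=(\dim X_1-1)+(\dim Y_1-s)$$
such that $\beta(x,y)=0$ implies $x\in X_1$ or $y\in Y_1$. If $Y_1=Y$, then $t\ge r$. Otherwise write $\dim Y_1=s+j$. Then $U(Y_1)\subset X_1\setminus\{0\}$, so (2) gives $\dim X_1\ge d-j$, and $t\ge d-1$.

Choose $\ell$ equal to $1$ at $x_0,\dots,x_t$. Every form in $\Phi(\ell,Y)$ vanishes on $Y_0$ and on $y_1,\dots,y_t$. Hence $c(\ell,Y)\le r-t$. ∎

For an integer $b$, put $\psi(b)=2^{-b}$ if $b\ge0$ and $\psi(b)=1-b$ if $b\le0$.

**Lemma 3.** *Let $a\ge0$, $d\ge1$, $L\ge1$ and $b$ be integers. Suppose that $\sigma_1,\dots,\sigma_L\in\{0,\dots,d-1\}$ satisfy*

- (G) $\sigma_i\le\sigma_{i+1}+1$ *for* $i<L$;
- (T$_a$) $\sum_{i>j}2^{-\sigma_i}\ge2^{-a-j}$ *for* $0\le j<L$;
- (M) $\sum_i2^{-\sigma_i}\ge\psi(b)$.

*Then*
$$\sum_i\sigma_i\le b+\sum_{i=2}^L\min(a+i,d).$$
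*If $d\ge2$ and equality holds, then $b\ge0$ and $\sum_i2^{-\sigma_i}=2^{-b}$, and either $L=1$ or $b=\min(a,d-2)$.*

*Proof.* We first reduce to nondecreasing sequences. Delete a smallest entry $\sigma_p=v$. The new sequence satisfies (G), and we claim that it satisfies (T$_{a+1}$).

For $j\ge p-1$, its tail after position $j$ is the old tail after position $j+1$. For $j<p-1$, its tail sum is at least $2^{-\sigma_{p-1}}\ge2^{-v-1}$, and is also at least $2^{-a-j}-2^{-v}$. The first bound suffices when $v\le a+j$, and the second when $v>a+j$. This proves the claim. Repeating the deletion shows that the sorted sequence satisfies (T$_a$).

Now induct on $L$, sorting at each step. If $L=1$, then (M) gives $b\ge0$ and $\sigma_1\le b$, and all assertions follow. Let $L\ge2$ and $v=\sigma_L$.

If $v=0$, all entries vanish and (M) gives $L\ge1-b$. The inequality follows, and it is strict when $d\ge2$. So assume $v\ge1$. By (T$_a$) with $j=L-1$, we have $v+1\le\min(a+L,d)$.

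If $\sigma_{L-1}<v$, delete the last entry. The remaining tail sums are positive multiples of $\varepsilon=2^{-\sigma_{L-1}}$, and they have decreased by less than $\varepsilon$. Each lower bound in (T$_a$) and (M) is either at most $\varepsilon$ or a multiple of $\varepsilon$, so it still holds. Induction gives the strict inequality.

If $\sigma_{L-1}=v$, replace the last two entries by the single entry $v-1$. The hypotheses and the sum $\sum2^{-\sigma_i}$ are preserved, while $\sum\sigma_i$ drops by $v+1$. Induction gives the inequality.

When $d\geq 2$, equality forces every step to be of this last kind, with $v+1=\min(a+L,d)$, and forces the final entry to be $b$. This gives the remaining assertions. ∎

## 3. The inequality

The next proposition implies Theorem A(1).

**Proposition 4.** *We have $h(X,Y)\le B(r,d)$.*

*Proof.* Induct on $d$; the case $d=0$ is trivial. Take $\ell$ from Lemma 2. If $Y$ is minimal on $\ker\ell$, induction and Lemma 2 give the result. It therefore suffices to treat the following situation, for an **arbitrary** $\ell\ne0$:

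> $(*)$ A proper subspace $Y'\subset Y$ is minimal on $X'=\ker\ell$.

Put
$$a=\dim Y'-s,\qquad L=r-a,\qquad c=c(\ell,Y'),\qquad b=a+1-c.$$
Probabilities will refer to a uniformly random point $x$ of $A=\{x:\ell(x)=1\}$.

*The flag.* Construct $Y'=Y_0\subset\dots\subset Y_L=Y$ from the top down. Choose $Y_{i-1}$, among the hyperplanes of $Y_i$ containing $Y'$, so as to minimize
$$\delta_i=\mathbb P(K_x\cap Y_i\not\subset Y_{i-1}).$$
We claim that
$$\delta_{i+1}\le q\delta_i. \tag{3}$$
Consider the image of $K_x\cap Y_{i+1}$ in the plane $Y_{i+1}/Y_{i-1}$. Let $p$ be the probability that it is the whole plane. Let $p_0,\dots,p_q$ be the probabilities that it equals each of the $q+1$ lines, where $p_0$ corresponds to $Y_i/Y_{i-1}$. Then
$$\delta_i=p+p_0,\qquad\delta_{i+1}=p+p_1+\dots+p_q.$$
By the choice of $Y_i$, the number $p_0$ is the largest of $p_0,\dots,p_q$. This proves (3).

*Tail sums.* For $j<L$, the set $U(Y_j)$ is stable under nonzero scalars and misses $X'$. So (2) gives
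$$\sum_{i>j}\delta_i=\mathbb E\dim\frac{K_x}{K_x\cap Y_j}\ \ge\ \mathbb P(U(Y_j))\ \ge\ q^{-a-j}. \tag{4}$$

*The total sum.* Let $Y^\circ\subset Y'$ be the common kernel of $\Phi(\ell,Y')$. It has dimension $s+b-1$ and contains $K_x\cap Y'$ for all $x\in A$. If $b\ge1$, then $U(Y')\cap A$ is the nonempty subset of $A$ where $\beta(x,\cdot)|_{Y^\circ}$ has rank at least $b$, and Lemma 1 applies to a minor of order $b$. We obtain
$$\begin{cases}\mathbb P(U(Y'))\ge(q-1)q^{-b}&\text{if }b\ge1,\\ \mathbb P(U(Y'))=1\ \text{ and }\ \sum_i\delta_i\ge1-b&\text{if }b\le0.\end{cases} \tag{5}$$

*Ranks.* Choose $y_i\in Y_i\setminus Y_{i-1}$ and put
$$E_i=\{x\in X:\beta(x,y_i)\in\beta(X,Y_{i-1})\}.$$
This subspace has codimension $\rho_i=h(X,Y_i)-h(X,Y_{i-1})$. It contains every $x\in X$ with $K_x\cap Y_i\not\subset Y_{i-1}$. By (3) and (4), all the $\delta_i$ are positive. Hence $E_i$ meets $A$, and $q^{1-d}\le\delta_i\le q^{-\rho_i}$.

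Put $\sigma_i=\lfloor-\log_q\delta_i\rfloor$. Then $\rho_i\le\sigma_i\le d-1$, and (3) gives (G). For an integer $e$, an inequality $\sum q^{-\sigma_i}\ge q^{-e}$ implies $\sum2^{-\sigma_i}\ge2^{-e}$. Indeed, either some $\sigma_i$ in the sum is at most $e$, or $2^{e-\sigma_i}\ge q^{e-\sigma_i}$ for every term. Since also $2^{-\sigma_i}\ge q^{-\sigma_i}\ge\delta_i$, conditions (T$_a$) and (M) follow from (4) and (5).

Induction and Lemma 3 now give
$$h(X,Y)=h(X',Y')+c+\sum_i\rho_i\le B(a,d-1)+(a+1)+\sum_{i=2}^L\min(a+i,d).$$
The right side is $B(r,d)$, because $B(a,d-1)+a+1=B(a+1,d)$. ∎

**Proposition 5.** *In situation $(*)$, with the notation above, suppose that $d\ge2$ and $h(X,Y)=B(r,d)$. Then:*

1. $h(X',Y')=B(a,d-1)$.
2. *If $q\ge3$, then $L=1$, $c=r$ and $\rho_1=0$.*
3. *If $s=1$, then every $x\in A$ has $K_x\subset Y'$ or $\dim K_x=1$.*
4. *If $L\ge2$ and $d\ge a+2$, then $c=1$ and $\sum_i2^{-\rho_i}=2^{-a}$.*

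*Proof.* Equality in the last display gives part 1, $\rho_i=\sigma_i$, and equality in Lemma 3. This proves part 4. It also shows that $b\geq0$ and $\sum2^{b-\rho_i}=1$, so that
$$q^{-b}\le\mathbb P(U(Y'))\le\mathbb E\dim\frac{K_x}{K_x\cap Y'}\le\sum_iq^{-\rho_i}\le q^{-b}.$$
If $q\ge3$, the first inequality is strict unless $b=0$, and the last is strict unless $L=1$. This proves part 2.

Equality in the second inequality says that $\dim K_x/(K_x\cap Y')$ equals $1$ on $U(Y')\cap A$ and $0$ on the rest of $A$. This proves part 3. ∎

## 4. The equality case

Call $\beta$ *exterior* if there are a space $N$ of dimension $r+1$, linear surjections $g:X\to N$ and $p:Y\to N$, and an identification $\beta(X,Y)=\Lambda^2N$, such that $\beta(x,y)=gx\wedge py$. For a semi-primitive matrix space, $g$ and $p$ must be bijective. So the following proposition implies Theorem A(2).

**Proposition 6.** *Suppose that $q\ge3$, $r\ge1$ and $h(X,Y)=B(r,d)$. Then $d>r$. If $r\ge2$, then $\beta$ is exterior.*

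*Proof.* If $X$ were spanned by one vector $x$, any $s$-dimensional subspace of $K_x$ would be dependent on $X$, forcing $r=0$. So $d\ge2$, which settles the case $r=1$.

Let $r\ge2$ and induct on $d$. Take $\ell$ from Lemma 2, put $X'=\ker\ell$, and fix $x_0$ with $\ell(x_0)=1$.

*Case 1: $Y$ is minimal on $X'$.* Lemma 2 and Proposition 4 give $h(X',Y)=B(r,d-1)$. By induction, $d-1>r$ and $\beta(u,y)=gu\wedge py$ on $X'\times Y$. Moreover $c(\ell,Y)=0$, so $\beta(X,Y)=\Lambda^2N$.

Write $Y=N\oplus\ker p$ and $\Theta=\beta(x_0,\cdot)$. For every $v\in N$, the map
$$y\mapsto\Theta y-v\wedge py \tag{6}$$
has rank at most $r$. So $\Theta y=v\wedge y$ for some nonzero $y\in N$. A given line $Fy$ serves at most $q$ vectors $v$. Hence the quadratic map $y\mapsto\Theta y\wedge y$ vanishes on at least $q^r$ lines of $N$.

It is therefore nonzero on a proportion less than $1/q\le1-2/q$ of $N$. By the Schwartz–Zippel lemma it is the zero polynomial. Since $\dim N\ge3$, exactness of the Koszul complex gives $\Theta|_N=v_0\wedge\cdot$ for some $v_0\in N$.

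For $v\ne v_0$, the map (6) already has rank $r$ on $N$. Thus $\Theta(\ker p)\subset\bigcap_{w\ne0}w\wedge N=0$. Setting $gx_0=v_0$ shows that $\beta$ is exterior.

*Case 2: $(*)$ holds.* By Proposition 5, $Y'$ is a hyperplane, $c=r$, $\rho_1=0$ and $h(X',Y')=B(r-1,d-1)$. By induction $d>r$.

For $x\in A$, the space $K_x\cap Y'$ has dimension at least $s-1=\dim Y^\circ$, so it equals $Y^\circ$. Hence $\beta(X,Y^\circ)=0$. Factoring out $Y^\circ$, we may assume that $s=1$ and that $K_x\cap Y'=0$ for $x\in A$.

On $X'\times Y'$ we have $\beta(u,y)=gu\wedge y$ with $g:X'\to Y'$ surjective. For $r\ge3$ this is the induction hypothesis. For $r=2$ it follows from $h(X',Y')=1$ and the minimality of $Y'$. Since $c=r$ and $\rho_1=0$, we may write
$$\beta(X,Y)=\Lambda^2Y'\oplus Y',\qquad\beta(x_0,y)=(0,y)\quad(y\in Y').$$

Choose $0\ne e\in K_{x_0}$ and write $\beta(u,e)=(\Theta u,-\Gamma u)$ for $u\in X'$. The kernel $K_{x_0+u}$ contains a vector $e+y$ with $y\in Y'$. This forces $y=\Gamma u$ and $\Theta u+gu\wedge\Gamma u=0$. As $q\ge3$, scaling $u$ gives $\Theta=0$ and $gu\wedge\Gamma u=0$.

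Polarizing the last identity shows that $\Gamma$ vanishes on $\ker g$. It then induces an endomorphism of $Y'$ that preserves every line, so $\Gamma=\lambda g$. Here $\lambda\ne0$, since otherwise $Fe$ would be dependent on $X$. Put $gx_0=\lambda^{-1}e$ and identify $(0,y)$ with $\lambda^{-1}e\wedge y$. Then $\beta(x,y)=gx\wedge y$ on $X\times Y$. ∎

*Proof of Theorem A(3).* The space $X=\mathbb F_2^r$ is covered by the subspaces
$$H_0=\{x_1=0\},\qquad H_i=\{x_1=\dots=x_i,\ x_{i+1}=0\}\ \ (0<i<r),\qquad H_r=\{x_1=\dots=x_r\}.$$
Each contains a vector lying in none of the others: $e_2$ for $H_0$, and $e_1+\dots+e_i$ for $H_i$ with $i\geq1$. Define
$$\beta:X\times\mathbb F_2^{r+1}\to\bigoplus_{i=0}^rX/H_i,\qquad\beta(x,y)=(y_ix\bmod H_i)_i.$$
Every $K_x$ is nonzero, and every coordinate axis occurs as some $K_x$. So the maps $\beta(x,\cdot)$ form a semi-primitive space of upper rank $r$. It has $1+\binom r2+(r-1)=\binom{r+1}2$ rows, but its dimension is $r$ rather than $r+1$. ∎

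## 5. Trivial spectrum spaces over $\mathbb F_2$

Let $F=\mathbb F_2$. Suppose, for a contradiction, that $S\subset\operatorname{End}(X)$ is irreducible and optimal, with $n=\dim X\ge4$ as small as possible.

Put $Y=X^*$ and $s=1$, and define $\beta:X\times Y\to S^*$ by $\beta(x,y)(M)=y(Mx)$. Then $h(X,Y)=\binom n2$ and $K_x=(Sx)^\perp$. Let $W\subset X\otimes Y$ be the kernel of the linear map induced by $\beta$. It has dimension $\binom{n+1}2$, and $x\otimes y\in W$ if and only if $y\in K_x$. Let $\tau$ be the linear form on $X\otimes Y$ with $\tau(x\otimes y)=y(x)$.

We use three facts repeatedly.

- For $x\ne0$ we have $x\notin Sx$. So we can fix $f(x)\in K_x$ with $\tau(x\otimes f(x))=1$.
- Since the transpose of $S$ also has trivial spectrum, every $y$ lies in $K_x$ for some $x\ne0$.
- By irreducibility, $K_x\ne Y$ for $x\ne0$.

We identify $v\otimes y$ with the endomorphism $x\mapsto y(x)v$. The next lemma follows the argument of [8, §5].

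**Lemma 7.** *Let $Y'\subset Y$ have dimension $k$, with $0<k<n$, and let $P=Y'^\perp\subset X$. For every $R\in I+S$, the space $S\cap(P\otimes Y'R)$ has codimension at most $h(X,Y')-\binom k2$ in $P\otimes Y'R$. Moreover, $Y$ is minimal on $X$.*

*Proof.* The $M\in S$ with image in $P$ form a space of dimension $\binom n2-h(X,Y')$. The corresponding restrictions $R^{-1}M|_{R^{-1}P}$ form a trivial spectrum space, of dimension at most $\binom{n-k}2$ by (1). The kernel of this restriction map is $S\cap(P\otimes Y'R)$. The first assertion follows from $\binom n2=\binom k2+k(n-k)+\binom{n-k}2$.

Clearly $Y$ is dependent on $X$. Suppose that a proper subspace $Y'$ is minimal on $X$. Proposition 4 gives $h(X,Y')\le\binom k2$, so $P\otimes Y'\subset S$. By irreducibility, some $R\in I+S$ has $R^{-1}P\ne P$. Choose $x\notin P$ with $Rx\in P$, and then $M\in P\otimes Y'$ with $Mx=Rx$. Now $R-M\in I+S$ is singular, a contradiction. ∎

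Thus Proposition 5 is available, with $d=n$ and $r=n-1$.

Call $0\ne\ell\in Y$ *adapted* if $S\cap(X\otimes\ell)=0$, that is, if $c(\ell,Y)=0$. For such an $\ell$ we write $X'=\ker\ell$ and $W'=W\cap(X'\otimes Y)$. Then
$$\dim W'=n(n-1)-\tbinom n2=\tbinom n2. \tag{7}$$
The next lemma is a form of [6, Proposition 10].

**Lemma 8.** *There is $v\ne0$ such that every $\ell$ with $\ell(v)=1$ is adapted.*

*Proof.* Otherwise there are a basis $\ell_1,\dots,\ell_n$ of $Y$ and vectors $v_i\ne0$ with $v_i\otimes\ell_i\in S$. Let $M$ be the matrix whose columns are the $v_i$, written in the dual basis. Then $\det(I+MD)=1$ for all diagonal $D$, so all principal minors of $M$ vanish. But every column of $M$ is nonzero, so its directed graph has a cycle. A shortest cycle gives a principal submatrix that is a permutation matrix, a contradiction. ∎

### Step 1. If $\ell$ is adapted, then $Y$ is minimal on $X'$.

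Suppose instead that $(*)$ holds, with $\dim Y'=k=a+1$ and $L=n-k$. By Proposition 5(1), $h(X',Y')=\binom k2$.

**The case $L\ge2$.** By Proposition 5(4), $c=1$. So $h(X,Y')=\binom k2+1$, and there are $M\in S$ and $0\ne\varphi\in Y'^*$ with $yM=\varphi(y)\ell$ for all $y\in Y'$. With $R=I+M$ and $P=Y'^\perp$, this gives
$$P\otimes\ell\subset P\otimes Y'+P\otimes Y'R.$$
By Lemma 7, $S$ meets the right side in a subspace of codimension at most $2$. Since $\ell$ is adapted, $L=\dim P\le2$.

So $L=2$, and Proposition 5(4) gives $\rho_1=\rho_2=n-2$. Thus $E_2$ is a plane, consisting of $0$, two points of $A$, and a vector $z\in X'$.

Each of the $2^{n-1}$ vectors $y\notin Y_1$ lies in some $K_x$ with $x\ne0$, and necessarily $x\in E_2$. By Proposition 5(3), the two points of $E_2\cap A$ account for at most two such $y$. Hence $K_z$ contains at least $2^{n-1}-2>2^{n-2}$ vectors outside $Y_1$. This forces $K_z=Y$, a contradiction.

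**The case $L=1$.** Here $W\cap(X'\otimes Y')$ has dimension $(n-1)^2-\binom{n-1}2=\binom n2$. By (7), $W'\subset X'\otimes Y'$.

Write $Y'=\ker\eta$. The contraction $W\to Y$ given by $x\otimes y\mapsto\ell(x)y$ has kernel $W'$, so it is onto. The contraction $W\to X$ given by $x\otimes y\mapsto\eta(y)x$ vanishes on $W'$. It is therefore the first contraction followed by a linear map $G:Y\to X$.

Let $y\notin Y'$, and choose $x\ne0$ with $x\otimes y\in W$. Since $W'\subset X'\otimes Y'$, we have $x\in A$, and then $x=Gy$. By Proposition 5(3), distinct $y$ give distinct $x$. So $G$ maps $Y\setminus Y'$ bijectively onto $A$, and is an isomorphism.

Identify $X$ with $Y$ through $G$, so that $X'=Y'$. Then $y\otimes y\in W$ and $\tau(y\otimes y)=1$ for all $y\notin Y'$, because $K_y$ is the line spanned by $y$. Summing over $y,y+u,y+u',y+u+u'$ gives
$$u\otimes u'+u'\otimes u\in W'\cap\ker\tau\qquad(u,u'\in Y').$$
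These tensors span the kernel of $Y'\otimes Y'\to\operatorname{Sym}^2Y'$. Hence the image $N$ of $W'$ in $\operatorname{Sym}^2Y'$ has dimension $\binom n2-\binom{n-1}2=n-1$, and $\tau$ descends to $N$.

Put $t=2^{n-2}\ge4$. The affine space $N_1=\{Q\in N:\tau(Q)=1\}$ consists of $t$ nonzero quadratic forms on the $2t$-point space $Y'^*$. The tensors $x\otimes f(x)$ with $0\ne x\in X'$ show that each of the $2t-1$ nonzero linear forms divides some member of $N_1$. A member has at most two linear factors. So all members are products $u_iu_i'$, $1\le i\le t$, and the number $e$ of squares among them is $0$ or $1$.

A product of two distinct nonzero linear forms is nonzero at $t/2$ points, and a square at $t$ points. The members of $N_1$ thus take the value $1$ a total of $(t+e)t/2$ times. Since $N_1$ is affine, every point that is not a common zero contributes at least $t/2$ to this total. So $N_1$ has at least $t-1-e>0$ nonzero common zeros.

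Let $\omega$ be one of them. Exactly $t$ linear forms equal $1$ at $\omega$. Each divides a member of $N_1$, and no member has both factors equal to $1$ at $\omega$. Hence every member has exactly one such factor:
$$(u_i+u_i')(\omega)=1\quad\text{for all }i.$$
It follows that $e=0$, so this holds at $t-1>t/2$ points or more. Two distinct linear forms are both $1$ at no more than $t/2$ points. So all the $u_i+u_i'$ equal a single nonzero form $z$. But $z$ divides no nonzero product $u_i(u_i+z)$, a contradiction. ∎

### Step 2. We have $n\ne4$.

Suppose that $n=4$, and let $\ell$ be adapted. By (7), the seven tensors $x\otimes f(x)$ with $0\ne x\in X'$ lie in a space of dimension $6$. So
$$\sum_{x\in J}x\otimes f(x)=0 \tag{8}$$
for some nonempty $J\subset X'\setminus\{0\}$. Applying $\tau$ shows that $|J|$ is even.

The functions $\gamma:X'\setminus\{0\}\to\mathbb F_2$ with $\sum\gamma(x)x=0$ are exactly the restrictions of affine functions; they form the Hamming code of length $7$. So there is an affine map $g_\ell:X'\to Y$ that equals $f$ on $J$ and vanishes at the other nonzero vectors. Its zero set is an affine subspace containing an odd number of nonzero vectors.

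Suppose that $g_\ell(0)=0$. Then $g_\ell$ is linear. For $u\in\ker g_\ell$ and $x\in J$ we have
$$u\otimes g_\ell(x)=x\otimes f(x)+(x+u)\otimes f(x+u)\in W.$$
So the proper subspace $\operatorname{im}g_\ell$ is dependent on $X'$, contrary to Step 1.

The zero set therefore has odd size, so it is a single point $p_\ell\ne0$. Thus $J=X'\setminus\{0,p_\ell\}$, and $g_\ell$ is a bijection onto a linear hyperplane of $Y$. By Step 1, $f(p_\ell)$ lies outside that hyperplane. In particular, $f$ is injective on $X'\setminus\{0\}$.

Take $v$ from Lemma 8, and let $\ell$ range over the eight forms with $\ell(v)=1$. Two distinct nonzero vectors whose span misses $v$ lie in one of the eight kernels, so $f$ takes different values on them. Any four distinct nonzero vectors include such a pair. Hence $f$ takes no value four times.

Let $\ell_1,\dots,\ell_4$ be four distinct such forms with sum $0$. Every vector lies in an even number of their kernels. Adding the four relations (8) gives
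$$\sum_{i=1}^4p_{\ell_i}\otimes f(p_{\ell_i})=0.$$
If the four points were distinct, they would span at least three dimensions. This relation would then force the four values of $f$ to be equal, which is impossible. So two of the points coincide, and then so do the other two.

Any three of the eight forms extend to such a quadruple. Hence $p_\ell$ takes at most two values. A nonzero vector lies in at most four of the eight kernels. So there are exactly two values $p,p'$, and each kernel contains exactly one of them. This gives $p+p'=v$.

Let $g$ agree with $f$, except that $g(p)=g(p')=0$. Then $g=g_\ell$ on $\ker\ell\setminus\{0\}$. For distinct nonzero $x,x'\in\ker\ell$ we get
$$g(x)+g(x')+g(x+x')=g_\ell(0).$$
Any two of the kernels share such a pair, so the right side does not depend on $\ell$.

For $x\notin\langle p,v\rangle$, apply this identity to $(x,p)$ and to $(x+v,p')$. It gives $f(x)=f(x+v)$. Hence $f(x)\in K_v$ and $f(x)(v)=0$. These vectors $f(x)$ include the six distinct vectors of $f(J)$, so they span the hyperplane $v^\perp$. Since $f(v)\in K_v\setminus v^\perp$, we obtain $K_v=Y$, a contradiction. ∎

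### Step 3. The case $n\ge5$ is impossible.

Let $\ell$ be adapted, and let $\pi:W'\to X'\otimes X'^*$ restrict the second factor to $X'$. Let $\bar S\subset\operatorname{End}(X')$ be the annihilator of $\pi(W')$. The tensors $x\otimes f(x)$ show that $\bar S$ has trivial spectrum. By (1) and (7), $\pi$ is injective and $\bar S$ is optimal.

Write $\bar S$ as a join of irreducible blocks. Its last block $T$ acts on a quotient $X'/X''$. By the minimality of $n$, this quotient has dimension at most $3$. So $X''\ne0$, and $T$ is similar to one of the five spaces in the introduction.

For $x\in X'\setminus X''$ with class $\bar x$, the space $\bar Sx$ is the full preimage of $T\bar x$. Hence $f(x)$ lies in the proper subspace $H=X''^\perp$ of $Y$, and it induces a nonzero element of $(T\bar x)^\perp$. By Step 1, $H$ is not dependent on $X'$. So there is a nonzero $u\in X''$ with $K_u\cap H=0$.

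Call $x\in X'\setminus X''$ *regular* if $(T\bar x)^\perp$ has a single nonzero element, and denote that element by $y_x$. For regular $x$, the forms $f(x)$ and $f(x+u)$ agree on $X'$. They are distinct, since otherwise $f(x)\in K_u\cap H$. So $f(x+u)=f(x)+\ell$, and
$$w_x=x\otimes f(x)+(x+u)\otimes f(x+u)=u\otimes f(x)+(x+u)\otimes\ell$$
is an element of $W'$ with $\pi(w_x)=u\otimes y_x$.

If regular vectors $x_i$ satisfy $\sum y_{x_i}=0$, the injectivity of $\pi$ gives $\sum w_{x_i}=0$. Reducing the first factor modulo $u$, we obtain
$$\sum_i y_{x_i}=0\quad\Longrightarrow\quad\sum_i x_i\in\langle u\rangle. \tag{9}$$
In particular, the conclusion gives $\sum\bar x_i=0$. Each possible block violates (9).

- If $T=\{0\}$ or $T=C$, then every $x\in X'\setminus X''$ is regular and $\dim X''\ge2$. Take $x$ and $x+u'$, where $u'\in X''\setminus\langle u\rangle$.
- If $T=T_1$, then lifts of $e_1,e_2,e_3$ are regular. Their forms $y_x$ are $(1,1,0)$, $(0,1,1)$ and $(1,0,1)$. These sum to zero, while $e_1+e_2+e_3\neq0$.
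- If $T=T_2$ or $T=T_3$, then lifts of the distinct vectors $e_2+e_3$ and $e_1+e_2+e_3$ are regular, and both have $y_x=(0,0,1)$. ∎

### End of the proof of Theorem B

Steps 2 and 3 exclude irreducible optimal spaces of size $n\ge4$. Together with the results of [9] quoted in the introduction, this gives the existence statements in (1) and (2).

For uniqueness, let $S$ be a join of irreducible blocks, with standard flag $(V_i)$. For $x\in V_i\setminus V_{i-1}$ we have $V_{i-1}\subset Sx$. So the $V_i$ are the only invariant subspaces. Equivalently, they are the only subspaces $P$ for which $RP$ does not depend on $R\in I+S$.

A similarity between two such joins, or an equivalence between the associated affine spaces, must therefore respect the flags. It induces similarities, or equivalences, of the corresponding diagonal blocks. This proves uniqueness.

The number $b_n$ of affine classes thus satisfies
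$$b_n=b_{n-1}+b_{n-2}+2b_{n-3},\qquad b_0=b_1=1,\quad b_2=2.$$
Hence $b_n-2^{n+2}/7$ takes the values $3/7,-1/7,-2/7$ periodically. ∎

## 6. Simple algebras over finite fields

Every simple algebra over $\mathbb F_q$ has the form $\mathrm M_n(\mathbb F_{q^e})$. The following statement is proved in [10] for $q\ge ne$, and is noted there as unknown for arbitrary finite fields when $e>1$.

**Proposition 9.** *For all $q$, $e$ and $n$, the greatest dimension of an $\mathbb F_q$-affine space contained in $\mathrm{GL}_n(\mathbb F_{q^e})$ is $n(e-1)+e\binom n2$.*

*Proof.* Put $Q=q^e$ and $V=\mathbb F_Q^n$, and let $\operatorname{Tr}:\mathbb F_Q\to\mathbb F_q$ be the trace. The upper triangular matrices whose diagonal entries all have trace $1$ attain the stated dimension.

Conversely, let $I+S$ be such an affine space. Let $W\subset V\otimes_{\mathbb F_Q}V^*$ be the annihilator of $S$ under the pairing $(M,x\otimes y)\mapsto\operatorname{Tr}y(Mx)$. We show by induction on $n$ that $\dim_{\mathbb F_q}W\ge n+e\binom n2$. The case $n=0$ is trivial.

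Choose a nonzero $y$ on each of the $(Q^n-1)/(Q-1)$ lines of $V^*$. Since $y\notin yS$, there is $x\ne0$ with $x\otimes y\in W$. A random nonzero $\ell\in V^*$ has $\ell(x)\ne0$ with probability $(Q^n-Q^{n-1})/(Q^n-1)$. So for some $\ell$, the image of $W$ under $x\otimes y\mapsto\ell(x)y$ contains at least $Q^{n-1}$ nonzero vectors. This image has $\mathbb F_q$-dimension at least $e(n-1)+1$.

The kernel of this contraction is $W\cap(H\otimes V^*)$, where $H=\ker\ell$. For each nonzero $x\in H$ it contains a tensor $x\otimes y$ with $\operatorname{Tr}y(x)=1$, because $x\notin Sx$. Its image in $H\otimes H^*$ is therefore the annihilator of a space $\bar S$ with $I+\bar S\subset\mathrm{GL}(H)$. By induction, the kernel has dimension at least $n-1+e\binom{n-1}2$. Adding the two bounds completes the proof. ∎
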